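# The Bifurcation of Fractal Dimension in Large Tundra Lakes: Exact Branches and a Sharp Criterion in a Rough-Basin Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Tundra lakes release methane, and their sizes and shapes record the state of the permafrost around them. Sudakov et al. (2017) reported that the fractal dimension of large Siberian lakes splits into two branches and that lake areas follow a power law. We give a model in which this bifurcation can be proved, and show that the power law decides whether it occurs. Water partly fills bowl-shaped basins with rough floors. Basin areas have tail exponent $\tau>2-H/2$, and depth grows as the $H$-th power of basin size. We determine the exact exponent governing the abundance of large lakes of every area–perimeter dimension. There is always a branch at $(10-3H)/7$. A second branch, at $24/13\approx1.85$, exists **if and only if** $\tau<3-3H/2$, and it has its own explicit power law. These values do not depend on the outline of the bowl or the distribution of the roughness. Both Siberian data sets satisfy the criterion. The results are asymptotic theorems about the model, and no new measurements are reported.

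## 1. Introduction

Northern lakes are an important source of atmospheric methane [1]. They are too numerous to be represented individually in climate models, so statistical laws for their areas and shorelines are needed.

Sudakov et al. [2] measured Western Siberian lakes in a historical map and in satellite images. Above about $100$ km$^2$, the fractal dimension split into a low and a high value: $1.43$ and $1.87$ in the map, and $1.31$ and $1.95$ in the images. The area distributions had tail exponents $2.28$ and $1.93$. The authors suggested a phase transition involving drainage, but they did not derive the split or relate it to the tail exponent.

Later work has improved the extraction of lake outlines [3] and the stochastic modelling of lake areas [4]. Sea ice melt ponds pass from one dimension to another as they grow [5], and simple models reproduce this single transition [6,7]. For lakes worldwide, areas and perimeters have been compared with critical percolation [8], while depths follow a self-affine law [9]. This contrast is discussed in [10]. We know of no model that has been shown to produce two coexisting branches.

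Our model combines self-affine depths with gradient percolation, introduced by Sapoval, Rosso and Gouyet [11]. Nolin [12] proved that a front in a gradient $g$ has width $g^{-4/7+o(1)}$ and length $g^{-3/7+o(1)}$ per unit distance. His result for a circular front [13] corresponds to the dimension $10/7$. Isichenko and Kalda [14] obtained the expression $(10-3H)/7$ by a scaling argument for a different, multiscale relief. The number $24/13$ is twice the ratio of the known hull and mass dimensions of critical clusters, and Manna [15] simulated the sizes of the clusters beside a front. The new results here are the joint law of area and dimension over all lakes and the criterion for it to have two peaks.

Our objectives are:

1. To determine the area and perimeter of every lake in a basin, at every water level.
2. To calculate the abundance of large lakes of each dimension.
3. To decide exactly when the dimension bifurcates.

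## 2. Materials and Methods

### 2.1. Lakes in Rough Basins

We tile the plane with regular hexagonal *cells*, identified with their centres, at unit spacing. We write $X\asymp Y$ when $X/Y$ lies between two positive constants. The constants $c,C$ may change from line to line.

Fix $H\in[0,1)$ and $\tau>2-H/2$, and put $\alpha=2\tau-2$. Fix also an orientation-preserving homeomorphism $\psi$ of the plane with $\psi(0)=0$ and
$$K^{-1}|x-y|\le|\psi(x)-\psi(y)|\le K|x-y|.$$
This map sets the outline of the bowl. The identity gives a circular paraboloid, and other choices give elongated or lobed bowls.

A *basin* has three independent random ingredients:

- A size $R\ge1$ with density $\asymp R^{-\alpha-1}$. The density of $R^2$ therefore has exponent $-\tau$.
- A filling level $U\in(0,1]$ with density $\asymp1$.
- Independent roughness heights $\eta_x\in[-1,1]$, whose common distribution function satisfies $|F(z)-\frac12|\asymp|z|$ for $|z|\le1$.

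The height of the water above the smooth floor is
$$z(x)=R^H\big(U-|\psi(x/R)|^2\big).\tag{1}$$
Cell $x$ is *wet* if $\eta_x\le z(x)$ and *dry* otherwise. Given $R$ and $U$, cells are independently wet with probabilities $p(x)=F(z(x))$.

A *lake* is a connected component of wet cells. Its boundary consists of disjoint simple loops, called *shorelines*, which we orient with water on the left. The outer shoreline runs anticlockwise, and island shorelines run clockwise. The area $A$ is the number of cells of the lake. The perimeter $P$ is the number of edges of its outer shoreline.

### 2.2. Measuring Dimension and Defining a Branch

In [2], dimension is read from the lower edge of the convex hull of the area–perimeter data. A single edge cannot describe two populations of the same area. We therefore assign each lake its own dimension,
$$\widehat D=2\log P/\log A.$$

Let $n_\varepsilon(T,D)$ be the expected number of lakes in a basin with $T^{1-\varepsilon}\le A\le T^{1+\varepsilon}$ and $|\widehat D-D|\le\varepsilon$. By the law of large numbers, this is the limiting count per basin in a survey of independent basins. Define
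$$\Phi(D)=-\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac{\log n_\varepsilon(T,D)}{\log T},\tag{2}$$
provided that $\liminf$ gives the same value. Lakes of area about $T$ and dimension about $D$ thus have abundance about $T^{-\Phi(D)}$.

A *branch* is a local minimum of $\Phi$ at which $\Phi$ is finite. It corresponds to a peak in the histogram of dimensions of large lakes.

### 2.3. Percolation Estimates

An *arm* is a path of cells that are all wet or all dry. An edge has *two arms* if a wet arm and a dry arm start from its two cells. We use the following results [16–18], in the inhomogeneous form given in [19, Sections 3–7]. They involve the correlation length
$$L(p)=L(1-p)=|p-\tfrac12|^{-4/3+o(1)}\qquad(p\to\tfrac12).$$

**(F1)** If all wet probabilities are at most $p<\frac12$, a given cell has a wet arm to distance $n$ with probability at most $Ce^{-cn/L(p)}$. The same holds with wet and dry exchanged.

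The next two facts hold uniformly when all wet probabilities lie between $p$ and $1-p$, at scales $n\le L(p)$.

**(F2)** Wet or dry crossings of rectangles, and circuits in annuli, of fixed shape have probability at least $c$.

**(F3)** A cell has a wet arm to distance $n$ with probability $n^{-5/48+o(1)}$. An edge has two arms to distance $n$ with probability $n^{-1/4+o(1)}$. Requiring the arms to be well separated and to end on prescribed sides of a box costs a constant factor. Such arms can then be joined to wet and dry extensions on disjoint sets of cells, at a cost no worse than the product of the extension probabilities.

We also use planar duality and the Harris inequality, which states that increasing events are positively correlated.

### 2.4. Length Scales of a Basin

Fix a large $M$. In this subsection and in Section 3.1, we condition on $(R,U)$ with $T^{1/3}\le R\le T^M$, and all estimates are uniform over these values.

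An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(T^{-n})$ for every $n$. All wet cells lie within distance $O(R)$ of the origin. We may therefore take union bounds over all relevant lattice positions and integer radii.

We write $X\lesssim Y$ for $X\le T^{o(1)}Y$, and $X\simeq Y$ when both $X\lesssim Y$ and $Y\lesssim X$. To prove $X\lesssim Y$ w.o.p., it suffices to prove $X\le T^{C\varepsilon}Y$ w.o.p. for each small fixed $\varepsilon$, and then let $\varepsilon\to0$ slowly. A factor $T^{o(1)}$ in a hypothesis is fixed in advance.

Put $\Psi(x)=R\psi(x/R)$, which has the same distortion bound $K$, and set
$$\rho=|\Psi|,\qquad\kappa=R^{H-2},\qquad s=R\sqrt U,\qquad\delta=\kappa s^2.$$
Then $z=\kappa(s^2-\rho^2)$, so the mean waterline is $\rho=s$ and the central depth is $\delta$. Since $\Psi$ changes areas by a bounded factor,
$$\operatorname{area}\{|z|\le t\}\le Ct/\kappa.\tag{3}$$

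Define the shore width $w$ and the local correlation scale $\xi$ by
$$w=\min\{\kappa^{-4/11},(\kappa s)^{-4/7}\},\qquad\xi(x)=\min\big\{w,\max(1,|z(x)|^{-4/3})\big\}.\tag{4}$$
With $S=\max(s,\kappa^{-4/11})$, we have $\kappa S=w^{-7/4}$ and $w\le S\le R$. In particular, $w\ge R^{4(1-H)/7}$ is at least a fixed positive power of $T$.

If $\xi=\xi(x)>1$ and $\lambda\ge1$, then
$$|z(y)|\le C\lambda^2\xi^{-3/4}\quad\text{whenever }|y-x|\le\lambda\xi.\tag{5}$$
Indeed, $|z(x)|\le\xi^{-3/4}$ and $|z(y)-z(x)|\le C\lambda^2\kappa(\rho(x)\xi+\xi^2)$. We have $\kappa\xi^2\le\kappa S\xi\le\xi^{-3/4}$, which also handles the term $\kappa\rho(x)\xi$ when $\rho(x)\le2S$. Otherwise $\kappa\rho(x)\xi\le\kappa\rho(x)^2\le\frac43|z(x)|$.

Finally, let $Z=\{|\rho-s|\le Kw\}$ be the *shore zone*. Since $|z|=\kappa|\rho-s|(\rho+s)$, we have $|z|\le Cw^{-3/4}$ on $Z$. Off $Z$ we have $\rho+s\ge S$, and so $|z|\ge w^{-3/4}$. Hence
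$$\xi\ge cw\ \text{ on }Z,\qquad|p-\tfrac12|\ge c\,\xi^{-3/4}\ \text{ off }Z.\tag{6}$$
The sign of $z$ is constant on any connected set of cells avoiding $Z$.

## 3. Results

Put $\gamma=2\tau/(2-H)$ and
$$D_-=\frac{10-3H}{7},\qquad D_+=\frac{24}{13},\qquad\Phi_1=\frac{48}{91}+\frac{12(2\tau-3)}{13(1-H)},$$
$$\Phi_0(D)=\begin{cases}\dfrac{\gamma(7D-4)}{6}-1,&D_-\le D\le\frac{10}{7},\\[2mm]\gamma-1+\dfrac{41\gamma-5}{38}\Big(D-\dfrac{10}{7}\Big),&\frac{10}{7}\le D\le D_+.\end{cases}$$

**Theorem 1.** *In the model of Section 2.1:*

*(a) The exponent $\Phi(D)$ exists for every $D$. It equals $\Phi_0(D)$ on $[D_-,D_+)$, equals $\min\{\Phi_0(D_+),\Phi_1\}$ at $D_+$, and is infinite elsewhere.*

*(b) $D_-$ is always a branch. $D_+$ is a branch if and only if $\tau<3-\frac32H$, and then $\Phi(D_+)=\Phi_1$. There are no other branches.*

*(c) The expected number of lakes with $A\ge T$ is $T^{1-\tau+o(1)}$. Thus $\tau$ is also the tail exponent of lake areas.*

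We first describe a single basin and then average over basins.

### 3.1. Geometrical Properties of Lakes in a Single Basin

Even rare lakes of unusual shape could fill the gap between the branches. We therefore need estimates that hold w.o.p. for all lakes at once. The first lemma adapts the moment method of [20] and the second-moment method for interfaces of [21].

**Lemma 2.** *W.o.p., the following hold for every disc $B=B(x,\ell)$, $\ell\ge1$, such that $|p-\frac12|\lesssim\ell^{-3/4}$ on $B(x,2\ell)$.*

*(a) The number of cells in $B$ with a wet arm to distance $\ell$ is $\lesssim\ell^{91/48}$. The number of edges in $B$ with two arms to distance $\ell$ is $\lesssim\ell^{7/4}$. The first bound needs only $p-\frac12\lesssim\ell^{-3/4}$.*

*(b) Any shoreline that passes through $x$ and leaves $B$ has $\gtrsim\ell^{7/4}$ edges in $B$, and its lake has $\gtrsim\ell^{91/48}$ cells in $B$.*

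*Proof.* Fix $\varepsilon>0$. If $\ell\le T^{2\varepsilon}$, the claims are trivial up to factors $T^{C\varepsilon}$. Otherwise put $k=T^{-\varepsilon}\ell$. The correlation length is $\gtrsim\ell$, so (F2) and (F3) apply at all scales up to $100k$.

(a) Let $\beta=5/48$ for cells and $\beta=1/4$ for edges, and take $0<\beta'<\beta$. Let $N$ count the cells, or edges, in a disc of radius $k$ that have their arms to distance $k$.

For distinct points $x_1,\dots,x_n$, let $d_i$ be the distance from $x_i$ to its nearest neighbour among them. The discs $B(x_i,d_i/3)$ are disjoint. By (F3), all $n$ points are counted with probability at most $C_n\prod_id_i^{-\beta'}$.

Join each point to its nearest neighbour, breaking ties by index. Each component of this graph is a mutual pair with trees attached. Summing over the position of a leaf gives a factor $Ck^{2-\beta'}$, and summing over a mutual pair gives $Ck^{4-2\beta'}$. Therefore
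$$\mathbb E N^n\le C_nk^{n(2-\beta')}.\tag{7}$$
Markov's inequality, with $n$ large and $\beta'$ close to $\beta$, gives $N\le T^\varepsilon k^{2-\beta}$ w.o.p. Now cover $B$ by $CT^{2\varepsilon}$ such discs. The one-sided statement follows by monotonicity.

(b) The shoreline leaves the square of side $\ell$ centred at $x$, say first through its right side. Let $V_0$ be a vertical line about $\ell/4$ to the right of $x$. The shoreline contains an arc that starts at an edge $e_0$ crossing $V_0$ and reaches the right side, staying in the square and to the right of $V_0$.

By a union bound we may fix $e_0$ and the states of its two cells, say with the wet cell above. Follow the shoreline from $e_0$, revealing the cells that border it. Stop if it returns to $V_0$ or leaves the square. Let $V_1,\dots,V_J$ be further vertical lines at spacing about $20k$, where $J=\lfloor\ell/(100k)\rfloor$. Choose all lines to avoid lattice vertices.

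Suppose the arc first meets $V_j$ at $y$. We then make a trial by revealing all cells in $B(y,9k)$. Let $N_j$ count the edges within distance $k/10$ of $y+(3k,0)$ whose two cells are joined, inside $B(y,9k)$, by a wet path to the wet side of the arc and by a dry path to its dry side. The trial discs are disjoint. Thus the only cells of this disc known before the trial are those bordering the arc.

The arc divides the strip between $V_0$ and $V_j$ into an upper part, which contains its wet side, and a lower part, which contains its dry side. Give a candidate edge two separated arms in a box of radius $k/2$, with the wet arm ending at the top and the dry arm at the bottom.

Extend the wet arm anticlockwise in the annulus $2k\le|u-y|\le4k$, and extend the dry arm clockwise. The first extension enters the upper part of the strip and must meet the wet side of the arc before it can reach the lower part. The second meets the dry side in the same way. Stopped at these meetings, the extensions depend on disjoint sets of unrevealed cells. Each has probability at least $c$ by (F2).

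Conditionally on everything revealed earlier, (F3) and the argument for (7) now give
$$\mathbb EN_j\ge k^{7/4-o(1)},\qquad\mathbb EN_j^2\le k^{7/2+o(1)}.$$
By the Paley–Zygmund inequality, $N_j\ge T^{-\varepsilon}k^{7/4}$ with conditional probability at least $T^{-o(1)}$. The probability that all $J$ trials are made and fail is therefore at most $\exp(-T^{\varepsilon-o(1)})$.

A shoreline separates its wet cluster from its dry cluster, so these two clusters share no other shoreline. All counted edges thus lie on the shoreline being followed. This proves the bound for edges. The same argument with one wet arm proves the bound for cells. ∎

Call a shoreline *local* if its diameter is $\lesssim\xi(x)$ for some cell $x$ bordering it. The next lemma strengthens the localization and uniqueness results of [12,13] to cover every shoreline at every water level.

**Lemma 3.** *There is $\omega=T^{o(1)}$, tending to infinity, such that w.o.p. the following hold.*

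*(a) If $s\le\omega w$, every shoreline is local.*

*(b) If $s>\omega w$, there is an outer shoreline $\Gamma_*$ around the origin on which $|\rho-s|\lesssim w$ and $\rho=(1+o(1))s$. Every other shoreline is local and has diameter $o(s)$.*

*Proof. Step 1: confinement.* A *minority path* avoids $Z$ and is either wet with $z<0$ or dry with $z>0$. Apply (6) and (F1) to the cells off $Z$ with $\xi\le n$, for each integer $n$. A union bound shows that w.o.p. every minority path has diameter $\lesssim$ the largest value of $\xi$ on it.

If the cells bordering a shoreline avoid $Z$, one of its two sides is a minority path, so the shoreline is local. Any other shoreline touches $Z$. Each of its excursions from $Z$ borders a minority path, so it stays in the band $|\rho-s|\lesssim w$. By (6), it is local if its diameter is $\lesssim w$. This proves (a) for any $\omega=T^{o(1)}$.

*Step 2: one-way sectors.* Fix a small $\varepsilon$ and put $W=T^\varepsilon w$ and $k=T^{-\varepsilon}w$. Suppose $s\ge T^{b\varepsilon}w$, where the constant $b$ is chosen below. Shorelines touching $Z$ lie in $|\rho-s|\le W/2$.

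Using the angle $\arg\Psi$, cut the band $|\rho-s|\le W$ into sectors of angular width between $W/s$ and $2W/s$. Trim them by a bounded distance to obtain disjoint lattice quadrilaterals. A *crossing* joins the two radial sides of a sector. Call a sector *one-way* if it contains no dry crossing with a wet crossing on its outer side. Since water is on the left, a shoreline in the band cannot traverse a one-way sector clockwise.

Let $o$ be the middle point of a sector, so $\rho(o)=s$. Let $E_{\rm wet}$ be the event that a wet circuit in $B(o,2k)\setminus B(o,k)$ surrounds $o$ and is joined to the inner side by a wet path in the sector.

The circuit has probability at least $c$ by (F2). For the path, follow the curve $t\mapsto\Psi^{-1}((1-t/s)\Psi(o))$ from $t=k/(2K)$ to $t=W$. Cover it by a chain of overlapping rectangles whose size near parameter $t$ is a small multiple of $t$. The chain has $O(\log(W/k))$ rectangles, all lying where $p\ge\frac12$. Monotonicity, (F2) and the Harris inequality give
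$$\Pr(E_{\rm wet})\ge T^{-q\varepsilon},$$
with $q$ independent of $\varepsilon$. The corresponding event $E_{\rm dry}$, with a dry circuit joined to the outer side, satisfies the same bound.

Reveal the innermost dry crossing $\sigma$. If there is none, the sector is one-way. With probability at least $\Pr(E_{\rm wet})$, either there is none or $o$ lies on its inner side. In the latter case, the cells beyond $\sigma$ retain their original law, and a wet crossing among them would also have $o$ on its inner side. Such a crossing is incompatible with $E_{\rm dry}$, so its conditional probability is at most $1-\Pr(E_{\rm dry})$.

Each sector is therefore one-way with probability at least $T^{-2q\varepsilon}$, independently of the others. W.o.p., every run of $\lceil T^{(2q+1)\varepsilon}\rceil$ consecutive sectors contains a one-way sector. We take $b=2q+4$.

*Step 3: there is exactly one long shoreline.* Call a shoreline *long* if its diameter is at least $T^{(b-1)\varepsilon}w$. By Step 1 it lies in the band, and its angle sweeps over a full run of sectors.

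If it does not surround the origin, it traverses that run in both directions. If it surrounds the origin clockwise, it traverses every sector clockwise. Both are impossible, so it surrounds the origin anticlockwise. Two such shorelines would be nested, with a clockwise island shoreline of the outer lake between them. Hence at most one shoreline is long.

By Step 1, no dry path joins the two boundaries of the annulus $s-W\le\rho\le s-W/2$. By duality, this annulus contains a wet circuit around the origin. The outer shoreline of its lake has diameter at least $s/K$, so it is long. Letting $\varepsilon\to0$ slowly, with $\omega=T^{b\varepsilon}$, proves (b). ∎

In case (b), we call the lake bounded by $\Gamma_*$ the *main lake*. All other lakes, in either case, are *minor*.

**Proposition 4.** *Fix $\varepsilon>0$. W.o.p. the following hold.*

*(a) Every minor lake of diameter $r$ has $r\lesssim w$, $A\simeq r^{91/48}$ and $P\simeq r^{7/4}$.*

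*(b) For $r\ge T^\varepsilon$, the number of minor lakes with diameter in $[r,2r]$ is $\lesssim\kappa^{-1}r^{-11/4}$. If also $r\le T^{-\varepsilon}w$, it is $\gtrsim T^{-\varepsilon}\kappa^{-1}r^{-11/4}$.*

*(c) The main lake, when it exists, has*
$$A\simeq s^2\min(\delta,1)^{5/36},\qquad P\simeq s^{10/7}\delta^{-3/7}.\tag{8}$$

*Proof.* (a) The outer shoreline is local, so $r\lesssim\xi(x)\le w$ for a bordering cell $x$. By (5), $|p-\frac12|\lesssim r^{-3/4}$ on $B(x,10r)$; this bound is trivial if $\xi(x)=1$. Unless $r$ is bounded, every cell of the lake has a wet arm, and every edge of its outer shoreline has two arms, to distance $r/4$. Apply both parts of Lemma 2 with $\ell=r/4$.

(b) Take a grid of squares of side $r$, and assign each lake to the square containing its cell $x$. Each lake has $\gtrsim r^{91/48}$ cells with arms to distance $r/4$. By Lemma 2(a), each square receives $\lesssim1$ lakes. By (5), a square that receives a lake lies in $\{|z|\lesssim r^{-3/4}\}$. By (3), there are $\lesssim\kappa^{-1}r^{-11/4}$ such squares.

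For the lower bound, put $t=T^{-\varepsilon}r^{-3/4}$. The image of $\{-t\le z\le0\}$ under $\Psi$ is an annulus of area $\pi t/\kappa$. By (4), its width is at least
$$c\min\{t/(\kappa s),\sqrt{t/\kappa}\}\ge cT^{3\varepsilon/4}r.$$
The set thus contains at least $ct/(\kappa r^2)\ge cT^{7\varepsilon/4}$ disjoint discs of radius $r$. By (F2), each disc independently has probability at least $c$ of containing a wet path of diameter at least $r$ enclosed by a dry circuit. Each such disc contains a minor lake of the required diameter. The binomial tail bound completes the proof.

(c) Here $s>w$, so $w=(s/\delta)^{4/7}$. In the band containing $\Gamma_*$ we have $|p-\frac12|\lesssim w^{-3/4}$. This band is covered by $\lesssim s/w$ discs of radius $w$. Also, $\Gamma_*$ passes through the centres of $\gtrsim s/w$ disjoint discs of that radius. Lemma 2 gives $P\simeq(s/w)w^{7/4}=s^{10/7}\delta^{-3/7}$.

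For the area, put $\ell=\max(1,\delta^{-4/3})\le w$. Everywhere $p-\frac12\le C\ell^{-3/4}$. Covering the lake by discs of radius $\ell$ and using Lemma 2(a) gives
$$A\lesssim(s/\ell)^2\ell^{91/48}=s^2\min(\delta,1)^{5/36}.$$

Conversely, every cell with $\rho\le s/2$ belongs to the main lake or to one of its islands. The shoreline of such an island has diameter $o(s)$, so it lies where $\xi\asymp\ell$. Being local, it has diameter $\lesssim\ell$. If $\ell\le T^{2\varepsilon}$, this already gives $A\gtrsim T^{-4\varepsilon}s^2$.

Otherwise put $k=T^{-\varepsilon}\ell$. Each disc of radius $\ell$ in $\{\rho\le s/2\}$ contains $cT^{2\varepsilon}$ disjoint discs of radius $k$. By (F2), w.o.p. it contains a dry path of diameter at least $k$. This path lies on an island whose shoreline has diameter at least $k$ and $\lesssim\ell$. Lemma 2(b) then supplies $\gtrsim k^{91/48}$ cells of the main lake within distance $\lesssim\ell$ of the disc.

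Summing over $\gtrsim(s/\ell)^2$ sufficiently separated discs gives $A\gtrsim T^{-2\varepsilon}s^2\ell^{-5/48}$. Since $\varepsilon$ is arbitrary, (8) follows. ∎

### 3.2. Statistical Properties of Lakes across Basins

*Proof of Theorem 1. Step 1: extreme basins.* Every lake has a wet cell next to a dry cell. This wet cell lies in $\{|z|\le C\}$, so by (3) a basin has at most $CR^{2-H}$ lakes.

Since $\alpha>2-H$, basins with $R>T^M$ contribute $O(T^{-M(\alpha-2+H)})$ to any expected count. This is smaller than any prescribed power of $T$ once $M$ is large. The exceptional events of Section 3.1 are also negligible. Basins with $R<T^{1/3}$ have only $O(T^{2/3})$ wet cells and contribute nothing to (2).

*Step 2: main lakes.* Write $\delta=s^v$, where $s>1$. Since $\delta=s^HU^{1-H/2}$, the constraint $U\le1$ means $v\le H$. By (4), $s>w$ exactly when $v>-3/4$, and then $s/w=s^{(3+4v)/7}$. Thus a main lake requires $v>-3/4$, and one exists for each fixed such $v$ when $s$ is a positive power of $T$.

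By (8), $A\simeq s^{a(v)}$ and $\widehat D=D(v)+o(1)$, where
$$a(v)=2+\tfrac5{36}\min(v,0),\qquad D(v)=\frac{2(10-3v)}{7a(v)}.$$
The function $D(v)$ is continuous and strictly decreasing. It takes the values $D_+$, $10/7$ and $D_-$ at $v=-3/4$, $0$ and $H$.

The density of $(\log R,\log U)$ is $\asymp R^{-\alpha}U$. The change to $(\log s,\log\delta)$ is linear and invertible, and $R^{2-H}=s^{2-v}$. The new density is therefore
$$\asymp s^2R^{-\alpha-2}=s^{2-\gamma(2-v)}.$$
The window in (2) fixes $v$ to within $O(\varepsilon)$ and sets $s=T^{1/a(v)+O(\varepsilon)}$. Integrating over this window, which is one-sided at the endpoints, shows that main lakes have abundance exponent
$$\frac{\gamma(2-v)-2}{a(v)}\quad\text{at }D=D(v).\tag{9}$$

On each side of $v=0$, both (9) and $D(v)$ are affine functions of $v$ divided by the same affine function. Hence (9) is piecewise linear in $D$. Its values at $D_-$, $10/7$ and $D_+$ are
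$$\tau-1,\qquad\gamma-1,\qquad(132\gamma-96)/91.$$
It therefore equals $\Phi_0$.

*Step 3: minor lakes.* By Proposition 4(a), a minor lake in the area window has $\widehat D=D_++o(1)$ and diameter $r=T^{48/91+O(\varepsilon)}$. By Proposition 4(b), summed over $O(\log T)$ dyadic ranges, their expected number is within a factor $T^{O(\varepsilon)}$ of
$$I(r)=r^{-11/4}\,\mathbb E\big[R^{2-H}\mathbf 1_{\{w\ge r\}}\big]$$
at such values of $r$.

Put $R_0=r^{11/(4(2-H))}$ and $R_1=r^{7/(4(1-H))}$. For large $M$, we have $T^{1/3}<R_0<R_1<T^M$. By (4), $w\ge r$ holds exactly when $R\ge R_0$ and $U\le(R/R_1)^{2-2H}$. Hence
$$I(r)\asymp r^{-11/4}\int_{R_0}^\infty R^{2-H-\alpha}\min\{1,(R/R_1)^{2-2H}\}\,\frac{dR}{R}.\tag{10}$$
The integrand is a power of $R$ on $[R_0,R_1]$ and a negative power beyond $R_1$. Up to a logarithmic factor, the integral is the larger of its contributions at $R_0$ and $R_1$. Thus $I(r)=r^{-\min(\lambda_0,\lambda_1)+o(1)}$, where
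$$\lambda_0=\frac{11\gamma}{4}-2,\qquad\lambda_1=1+\frac{7(\alpha-1)}{4(1-H)}.$$
We have $\frac{48}{91}\lambda_0=\Phi_0(D_+)$ and $\frac{48}{91}\lambda_1=\Phi_1$. Adding the main and minor lakes proves (a).

*Step 4: branches.* Since $\gamma>2$, the function $\Phi_0$ is strictly increasing. So $D_-$ is a branch, and the only other candidate is $D_+$. It is a branch exactly when $\Phi_1<\Phi_0(D_+)$. The difference factorizes:
$$\Phi_0(D_+)-\Phi_1=\frac{12\,(3+4H)\,(6-3H-2\tau)}{91\,(1-H)(2-H)}.\tag{11}$$
This proves (b).

*Step 5: the area distribution.* Put $\theta=\alpha-2+H>0$. Then
$$\Phi_1=\frac{132}{91}+\frac{12\theta}{13(1-H)}>1-\frac H2+\frac\theta2=\tau-1.$$
Hence $\min\Phi=\Phi(D_-)=\tau-1$. As $P\le6A$, the dimensions of large lakes lie in a bounded interval. Covering it by finitely many windows shows that the expected number of lakes with $T\le A\le2T$ is at most $T^{1-\tau+o(1)}$. A dyadic sum gives the upper bound in (c). Part (a) at $D_-$, with $T$ replaced by $T^{1/(1-\varepsilon)}$, gives the lower bound. ∎

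## 4. Discussion

### 4.1. Comparison with Observations and Limits of the Model

Eliminating $H=(10-7D_-)/3$ leaves relations between measurable quantities only. Within the model, the dimension bifurcates if and only if
$$\tau<\tfrac72D_--2.\tag{12}$$
The upper branch then has its own tail exponent,
$$\tau_+=1+\Phi_1=\frac1{91}\left(139+\frac{36(2\tau-3)}{D_--1}\right).\tag{13}$$

Table 1 applies these relations to the values published in [2]. In both data sets, $\tau$ lies in the range that gives two branches. The predicted upper dimension is close to the map value and about $0.1$ below the satellite value.

**Table 1.** Published values [2] and model predictions.

| | Historical map | Satellite images |
|---|---|---|
| Reported lower dimension | 1.43 | 1.31 |
| Implied $H$ | 0.00 | 0.28 |
| Range of $\tau$ giving two branches | (2, 3) | (1.86, 2.59) |
| Reported $\tau$ | 2.28 | 1.93 |
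| Predicted upper dimension | 1.85 | 1.85 |
| Reported upper dimension | 1.87 | 1.95 |
| Predicted $\tau_+$ | 2.97 | 2.62 |

This comparison is suggestive, but it is not a validation. The published dimensions are convex hull slopes without error bars, and they need not equal $\widehat D$.

A separate check comes from Manna's simulations [15]. For $H=0$ and $U\ge\frac12$, Proposition 4 gives minor lakes the tail exponent $223/91\approx2.45$, up to areas $R^{13/12+o(1)}$. The first value also follows heuristically by integrating the usual scaling form for cluster numbers [22] over $p$. For a linear gradient on the square lattice, Manna found the exponents $2.44$ and $1.08$.

Our theorem is asymptotic and does not predict the onset area of $100$ km$^2$. The power law of basin sizes is an input, whereas (12) and (13) are derived. The threshold relies on quadratic basin floors and on a density of filling levels that is bounded above and below. We also assume that the image resolves the roughness, and we omit merging of basins and smoothing by waves.

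### 4.2. The Bifurcation as a Phase Transition

Equation (10) shows that lakes of dimension $24/13$ have two sources. Some lie on the floors of barely flooded basins of size $R_0$. As the water level rises, these turn into main lakes and pass through all intermediate dimensions, so they form no separate peak. Others lie along the shores of well-filled basins of the much larger size $R_1$. Such basins are rare, but each carries many of these lakes.

A second branch appears exactly when the shore source dominates. At $\tau=3-3H/2$, the dominant basin size jumps from $R_0$ to $R_1$. This gives a precise form to the phase transition proposed in [2], and it requires no drainage. For $H=0$, the threshold is the one at which the variance of basin area diverges.

The upper peak exceeds the neighbouring trough by a power of area, with exponent (11). The split therefore sharpens as lakes grow. The upper branch nevertheless remains a minority, since $\tau_+>\tau$.

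## 5. Conclusions

We have turned the reported bifurcation of lake dimension into a theorem for a model of rough basins. Our conclusions for this model are:

1. The abundance of large lakes has the explicit exponent $\Phi(D)$ of Theorem 1 at every dimension $D$.
2. The only possible branches are $(10-3H)/7$ and $24/13$.
3. Both are present if and only if $\tau<3-3H/2$. The bifurcation and the power law, reported separately in [2], are thus linked.
4. The upper branch follows the steeper power law (13), and its lakes mostly lie along the shores of much larger ones. Both predictions can be tested on segmented images.
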